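\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.(\ref{#1})}
\newcommand{\refc}[1]{Ref.\cite{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}
\begin{center}
{\LARGE\bf Absence of Condensation in the Interacting\\[2mm]
Relativistic Bose Gas in a Magnetic Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that a charged scalar field with a repulsive quartic interaction and a
gauge covariant ultraviolet cutoff does not condense in a uniform magnetic
field in three dimensions. This holds for every coupling, density, non-zero
field and positive temperature $T$, and for condensates of any shape, vortex
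lattices included. The correlations averaged along the field decay at least as
a power of the distance, with an exponent proportional to $T$. The result is
discussed in connection with the Meissner--Ochsenfeld effect and with kaons in
neutron stars.
\end{abstract}

\noindent
This letter concerns an interacting gas of charged bosons at temperature
$T=1/\beta$ and chemical potential $\mu$ in a constant magnetic field $B$.
Pions and kaons in neutron stars are the standard examples.
For the ideal gas the question of condensation is settled.
Schafroth~\cite{Schafroth} found that any field removes the non-relativistic
condensate, and Elmfors, Liljenberg, Persson and Skagerstam~\cite{ELPS} proved
the same for the relativistic gas in $d\le4$ dimensions. The lowest Landau
level fills gradually instead~\cite{ELPS,Rojas}. These results rest on the
degeneracy of the Landau levels, and a periodic potential, which lifts it, can
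restore the condensate~\cite{BCZ}. A local repulsion might do the same, since
in mean-field theory it produces a periodic condensate, the Abrikosov vortex
lattice. Indeed, Ayala et al.~\cite{Ayala} obtained a definite condensation
temperature from a resummation of the $\lambda|\phi|^4$ theory. For a rotating
gas, on the other hand, the order parameter was recently argued to vanish
because the system is quasi-one-dimensional~\cite{rot}.

In the theory of superconductors, Maki and Takayama~\cite{Maki} and
Moore~\cite{Moore} predicted, from harmonic fluctuations around the vortex
lattice, that phase coherence is lost in $d=3$. This was disputed~\cite{HPS},
and was later found again for rotating atomic gases~\cite{Gifford}. We know of
no proof. Sewell's theorem~\cite{Sewell} assumes a translationally invariant
phase, which a vortex lattice is not. The Hohenberg--Mermin--Wagner
theorem~\cite{HMW} has been extended to $d\le4$ for clustering states of systems
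which conserve all components of the dipole moment~\cite{KS}, but a magnetic
field provides only the transverse ones (see e.g.\ \refc{Manoj}).
The decay proved in \refc{Tada} is caused by fluctuations of the gauge field,
which are absent here. We shall prove the absence of condensation in $d=3$ for
all couplings, with no expansion and no assumption about the phase of the gas.
The result is \eq{main} below. To obtain it we bound the local fluctuations of
the field, construct a cheap local reversal of its sign, and iterate the
resulting inequality over length scales.

\bigskip\noindent
As in \refc{ELPS}, the field $B\hat z$ acting on the particles is classical and
uniform, and we put $b=eB>0$. The interacting theory needs a cutoff, and we
choose one which cannot pin the vortices. We keep the Landau levels $n\le N$,
with $N$ arbitrary, and discretize only $z$, whose lattice spacing is our unit
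of length. The point $x=(x_\perp,z)$ lies in a periodic box of volume
$\Omega=L^2L_z$, with $bL^2/2\pi$ a positive integer, and
$\int dx=\sum_z\int d^2x_\perp$. Let $D=\nabla_\perp-ie{\bf A}$, let $P_n$
project on the level $-D^2=(2n+1)b$, and put $P=\sum_{n\le N}P_n$. The field
obeys $\phi=P\phi$, and
\begin{align}
H=\int dx\,\Big(&|\Pi|^2+|D\phi|^2+|\phi(x+\hat z)-\phi(x)|^2\nonumber\\
&+m^2|\phi|^2+\lambda|\phi|^4-2\re J^*\phi\Big)~.\label{H}
\end{align}
Here $\lambda>0$, and $m^2$ may have either sign. The source $J(x)$ has an
arbitrary profile with $|J(x)|\le h\le1$, so it can select a condensate of any
shape. We take $|\mu|\le\mu_0$ and $0<T\le T_0$, with $\mu_0$ and $T_0$
arbitrary. The letters $C$ and $c$ denote positive constants which may change
from line to line and depend only on $b,N,m^2,\lambda,\mu_0,T_0$.

When $\phi$ is continued to the whole plane by magnetic periodicity, $P_n$ acts
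by the planar Landau kernel, whose modulus is a polynomial times
$e^{-b|x_\perp-y_\perp|^2/4}$. H\"older's inequality applied to $\phi=P\phi$
therefore gives
\be
|\phi(x)|^4\le C\int d^2y\,e^{-c|x-y|^2}|\phi(y)|^4~,\label{rep}
\ee
where $\int d^2y$ always runs over the whole plane through $x$.

Expand $\phi=\sum_k(q_k^1+iq_k^2)u_k/\sqrt2$ in orthonormal Landau modes $u_k$.
The $q$'s are Cartesian coordinates for the scalar product
$\xi\cdot\phi=2\re\int\xi^*\phi$, and the charge in units of $e$ is
$Q=\sum_k(q_k^1p_k^2-q_k^2p_k^1)$. In terms of the velocities
$v_k^1=p_k^1+\mu q_k^2$ and $v_k^2=p_k^2-\mu q_k^1$,
\be
K\equiv H-\mu Q=\tfrac12v\cdot v+V(\phi)~,\qquad[v_k^1,v_k^2]=2i\mu~,
\ee
where $V$ is the potential energy in \eq{H} with $m^2$ replaced by
$m^2-\mu^2$. The equations of motion are $\dot\phi=v$ and
$\dot v=-\nabla V-2i\mu v$, with $v=\sum_k(v_k^1+iv_k^2)u_k/\sqrt2$.
Averages $\la\cdot\ra$ refer to the state $\varrho=e^{-\beta K}/Z$. Since $K$ is
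a Schr\"odinger operator in finitely many variables with a confining
polynomial potential, all the traces below converge.

\bigskip\noindent
We first show that, at every point $x$ and for every unit vector $\xi$,
\be
\la|\phi(x)|^4\ra\le C~,\qquad\la(\xi\cdot v)^2\ra\le C~,\label{apriori}
\ee
and that this remains true if $\lambda$ is replaced by any function
$\lambda(x)\in[\lambda/2,\lambda]$. Let $S$ be the maximum of
$\la|\phi(x)|^4\ra$, attained at $x_0$. Denote the eigenvalues of $K$ by $E_i$
and their Boltzmann weights by $\varrho_i$. Give each frequency
$\omega=E_j-E_i$ the weight
$(\varrho_i-\varrho_j)\,\omega\,|\la j|\xi\cdot\phi|i\ra|^2\ge0$. The resulting
measure $\nu$ obeys the sum rules
\begin{align}
\int d\nu&=\la[\xi\cdot\phi,[K,\xi\cdot\phi]]\ra=1~,\nonumber\\
\int\omega^2d\nu&=\la[\xi\cdot v,[K,\xi\cdot v]]\ra
=4\mu^2+\la\del_\xi^2V\ra\le C(1+S^{1/2})~.
\end{align}
As in \refc{Falk}, we use them to bound the fluctuations. From
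$t\coth t\le1+|t|$,
\be
\la(\xi\cdot v)^2\ra=\int\frac\omega2\coth\frac{\beta\omega}2\,d\nu
\le T+\frac12\Big(\int\omega^2d\nu\Big)^{1/2}\le C(1+S^{1/4})~.\label{vel}
\ee
The real and imaginary parts of $v(x)$ obey the same bound, because
$P(x,x)\le C$.

Now take $g(x)=e^{-\kappa|x-x_0|}$, with the periodic distance and
$\kappa\le1$. The time derivative of the symmetrized product $P(g\phi)\cdot v$
has zero average. This is the local virial theorem
\be
\la P(g\phi)\cdot\nabla V\ra=\la P(gv)\cdot v\ra
-2\mu\,\re\la P(g\phi)\cdot(iv)\ra~.\label{virial}
\ee
By \eq{vel} and the Schwarz inequality, the right-hand side is at most
$C(1+S^{1/2})\int g$. So are, in modulus, the contributions of the linear and
quadratic parts of $V$ to the left-hand side. The quartic part contributes the
average of $4\re\int\lambda(x)|\phi|^2\phi^*P(g\phi)$, in which
\be
|P(g\phi)(x)-g(x)\phi(x)|\le C\kappa\,g(x)\int d^2y\,e^{-c|x-y|^2}|\phi(y)|~.
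\ee
Using
\be
|\phi(x)|^3|\phi(y)|\le|\phi(x)|^4+|\phi(y)|^4~,\qquad
g(x)\le e^{|x-y|}g(y)~,\label{young}
\ee
we see that this contribution is at least
$(2\lambda-C\kappa)\int g\la|\phi|^4\ra$. We fix $\kappa$ so that
$C\kappa\le\lambda$. Then $\int g\le C$, and \eq{rep} and \eq{virial} give
$S\le C\int g\la|\phi|^4\ra\le C(1+S^{1/2})$. Hence $S\le C$, which together
with \eq{vel} proves \eq{apriori}.

\bigskip\noindent
A condensate would show up in the averages of $\phi$ over long segments of a
field line,
\be
\Phi=\frac1R\,\re\sum_{j=1}^R\zeta_j\,\phi(x+j\hat z)~,\qquad
|\zeta_j|\le1~,\quad R\le L_z~.\label{block}
\ee
Let $a(R)$ be the supremum of $\la\Phi^2\ra$ over $x$ and over the complex
numbers $\zeta_j$. For such an average, or for a sum of two of them,
\be
\la\Phi^4\ra\le C~,\qquad
\gamma\equiv\la\Phi[K,\Phi]\ra=\tfrac12\la|\nabla\Phi|^2\ra\le C/R~,
\label{gamma}
\ee
since different $z$ correspond to orthogonal directions in field space.

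We shall need a version of \eq{apriori} weighted with $\Phi^2$, even when
$\la\Phi^2\ra$ is small. Consider the states
\be
\sigma=\Phi\varrho\,\Phi/\la\Phi^2\ra~,\qquad
\sigma'=\varrho^{1/2}\Phi^2\varrho^{1/2}/\la\Phi^2\ra~,
\ee
and the free energy $F(\sigma)=\Tr\sigma K+T\,\Tr\sigma\log\sigma$. The two
states have the same non-zero eigenvalues, so
$F(\sigma)-F(\sigma')=\gamma/\la\Phi^2\ra$. Jensen's inequality, in the
eigenbases of $\sigma'$ and $\varrho$, gives
$\Tr\sigma'(\log\sigma'-\log\varrho)\le\log\Tr\sigma'^2\varrho^{-1}
=\log(\la\Phi^4\ra/\la\Phi^2\ra^2)$. Thus
\be
F(\sigma)-F(\varrho)\le\delta F\equiv
T\log\frac{\la\Phi^4\ra}{\la\Phi^2\ra^2}+\frac\gamma{\la\Phi^2\ra}~.
\ee
For $0\le w(x)\le\lambda/2$, let $Z_w$ be the partition function of
$K-\int w|\phi|^4$. Switching on $w$ gradually and using \eq{apriori} with the
variable coupling, we find $T\log(Z_w/Z)\le C\int w$. The Gibbs variational
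principle states that $F(\sigma)-\Tr\sigma\int w|\phi|^4\ge-T\log Z_w$, so
$\Tr\sigma\int w|\phi|^4\le\delta F+C\int w$. After rescaling $w$ we have, for
every bounded $w\ge0$,
\be
\frac{\la\Phi^2\int w(1+|\phi|^4)\ra}{\la\Phi^2\ra}
\le C\int w+C\,\delta F\,\sup w~.\label{weighted}
\ee

\bigskip\noindent
Let us now construct a transformation which reverses the sign of $\phi$ on one
segment and leaves distant segments alone. Multiplication by a local phase
would mix the Landau levels and cost too much energy. For a real function $f$
we use instead the generator
\be
\Theta[f]=\sum_{n\le N}P_n\,f\,P_n~,
\ee
which acts only on the guiding centres. Put the origin on the segment, and let
$s(x)=(z^2+|x_\perp|^4)^{1/2}$. Fix a smooth function $\chi$ which decreases
from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. For an integer $M\ge9$ and
$\ell=\log M$ define
\be
\theta(x)=\pi\,\chi\Big(\frac1\ell\log\frac{s(x)}R\Big)~,\qquad
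\phi_t=e^{it\Theta[\theta]}\phi~.
\ee
Thus $\theta=\pi$ for $s\le R$ and $\theta=0$ for $s\ge MR$. We assume that
\be
M^2\le R\le R_*/M^2~,\qquad R_*\equiv\min(L_z/2,\,L^2,\,h^{-1/2})~,
\label{range}
\ee
so the support of $\theta$ fits into the box. No constant $C$ will depend on
$M$ or $R$.

The local size of the field is measured by
\be
W(x;\phi)=\int dy\,e^{-|x-y|}\big(1+|\phi(y)|^4\big)\ge c~.
\ee
Since $|\nabla_\perp\theta|\le CR^{-1/2}$, and since $\Theta[1]=P$,
\be
\Big|\frac d{dt}\,e^{-it\theta(x)}\phi_t(x)\Big|
=\big|(\Theta[\theta-\theta(x)]\phi_t)(x)\big|
\le\frac C{\sqrt R}\int d^2y\,e^{-c|x-y|^2}|\phi_t(y)|~.
\ee
With \eq{young} this gives $|dW(x;\phi_t)/dt|\le CW(x;\phi_t)$. Hence, for
$|t|\le1$,
\be
W(x;\phi_t)\le CW(x;\phi)~,\qquad
|\phi_t(x)-e^{it\theta(x)}\phi(x)|\le\frac C{\sqrt R}\,W(x;\phi)^{1/4}~.
\label{flow}
\ee

To estimate the cost in energy, put $r=R+s$ and $\eta=(1+r/MR)^{-3}$. For fixed
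$x$, we call a function of $y$ $\cO_x(\epsilon)$ if its modulus is at most
$C\epsilon\,e^{C|x-y|}$. The kernels are Gaussian, so
\be
f=\cO_x(\epsilon)~,\quad\psi=\cO_x(\epsilon')\quad\Longrightarrow\quad
\Theta[f]\psi=\cO_x(\epsilon\epsilon')~.\label{rule}
\ee
With $W$, $r$ and $\eta$ evaluated at $x$, and $1\le j+l\le3$, we have
\be
\phi=\cO_x(W^{1/4})~,\qquad\theta=\cO_x(\eta)~,\qquad
\nabla_\perp^j\del_z^l\theta=\cO_x\big(\eta\,\ell^{-1}r^{-j/2-l}\big)~.
\label{sizes}
\ee
The first bound is \eq{rep}. The others follow from the homogeneity of $s$ and
from $r(x)\le C(1+|x-y|)^2r(y)$, which also shows that
$\eta(x)\ge c(1+|x-y|)^{-6}$ for $y$ in the support of $\theta$. We claim that
\be
\Big|\frac{d^2}{dt^2}V(\phi_t)\Big|\le
C\int dx\,\eta\,\Big(\frac1{\ell^2r^2}+h\Big)W(x;\phi_t)~.\label{second}
\ee
The transformations form a group, so it suffices to take $t=0$. The mass term
and $\int|D\phi|^2$ are invariant, because $\Theta[\theta]$ is Hermitian and
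commutes with each $P_n$. The source gives $2\re\int J^*\Theta[\theta]^2\phi$,
which is bounded by the term with $h$. With
$\tau(x)=\theta(x+\hat z)-\theta(x)$, the longitudinal gradient gives
\be
2\re\int dx\,\phi^*(x+\hat z)
\Big\{\Big(\Theta[\tau]^2+\big[\Theta[\theta],\Theta[\tau]\big]\Big)\phi\Big\}(x)~.
\ee
Here $\tau=\cO_x(\eta/\ell r)$. In the commutator we may subtract the constants
$\theta(x)$ and $\tau(x)$. In the plane through $x$ this leaves functions which
are $\cO_x(\eta/\ell r^{1/2})$ and $\cO_x(\eta/\ell r^{3/2})$. By \eq{rule},
both terms obey \eq{second}.

For the interaction we use the magnetic translations. The guiding centre
$X=(x_1-iD_2/b,\;x_2+iD_1/b)$ commutes with $D$, while $x_\perp-X$ changes $n$
by one. For an affine function $f(y)=f_0+k\cdot y_\perp$ we therefore have
\be
i\Theta[f]\phi=i(f_0+k\cdot X)\phi=if\phi+u\cdot D\phi~,\qquad
u=\hat z\times k/b~.\label{affine}
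\ee
This generates, in the plane, the magnetic translations ${\cal T}_t$, for which
$({\cal T}_t\phi)(x)$ equals $\phi(x+tu)$ up to a phase. Let $\delta_f$ denote
the variation $\delta\phi=i\Theta[f]\phi$, which is linear in $f$. In the plane
through $x$ write $\theta=f_x+\theta_x$, where $f_x$ is the first-order Taylor
polynomial at $x$. The corresponding velocity
$u(x)=\hat z\times\nabla_\perp\theta(x)/b$ has no divergence, and
\begin{align}
\delta_\theta|\phi(x)|^4&=u(x)\cdot\nabla_\perp|\phi(x)|^4+\cD(x;\theta,\phi)~,
\label{first}\\
\cD(x;\theta,\phi)&\equiv
4\re\big\{i\,|\phi(x)|^2\phi^*(x)\,(\Theta[\theta_x]\phi)(x)\big\}~.\nonumber
\end{align}
The first term in \eq{first} integrates to zero. The density $\cD$ is periodic
in $x$. Since ${\cal T}_t$ commutes with $P_n$, it is also covariant,
$\cD(x;\theta(\cdot+tu),{\cal T}_t\phi)=\cD(x+tu;\theta,\phi)$ for constant $u$.
Differentiating at $t=0$, we get for affine $f$
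\be
\delta_f\cD(x;\theta,\phi)=u\cdot\nabla_\perp\cD(x;\theta,\phi)
-\sum_{i=1}^2u_i\,\cD(x;\del_i\theta,\phi)~.
\ee
We use this at each $x$ with $f=f_x$. The first term again integrates to zero,
and we are left with
\be
\frac{d^2}{dt^2}\int|\phi_t|^4\,\Big|_{t=0}
=\int dx\,\Big(\delta_{\theta_x}\cD(x;\theta,\phi)
-\sum_{i=1}^2u_i(x)\,\cD(x;\del_i\theta,\phi)\Big)~.\label{quartic}
\ee
By Taylor's formula and \eq{sizes}, $\theta_x=\cO_x(\eta/\ell r)$ and
$(\del_i\theta)_x=\cO_x(\eta/\ell r^{3/2})$, while $|u(x)|\le C/\ell r^{1/2}$.
The first term in \eq{quartic} contains $\theta_x$ twice. By \eq{rule}, both
terms are at most $C\eta W/\ell^2r^2$, and \eq{second} is proved. This double
cancellation is a local form of the $k^4$ law for the projected oscillator
strength of Girvin, MacDonald and Platzman~\cite{GMP}.

The region $r\le t$ has volume at most $Ct^2$. Summing over dyadic shells, we
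find $\int\eta\,r^{-2}\le C\ell$ and $\int\eta\le CM^2R^2$. By \eq{range},
$hM^2R^2\le1/\ell$ and $h\le R^{-2}$. Integrating \eq{second} twice and using
\eq{flow}, we arrive at
\be
\Delta\equiv V(\phi_1)+V(\phi_{-1})-2V(\phi)\le\int w\,(1+|\phi|^4)~,
\label{cost}
\ee
with a weight $w\ge0$, independent of $\phi$, such that $\int w\le C/\ell$ and
$\sup w\le C/R^2$.

\bigskip\noindent
We can now compare the state with its transforms. For any operator $Y$,
Jensen's inequality for $e^{-\beta(E_j-E_i)}$, with weights proportional to
$\varrho_i|\la j|Y|i\ra|^2$, gives the energy--entropy inequality
\be
\log\frac{\la Y^\dagger Y\ra}{\la YY^\dagger\ra}
\le\beta\,\frac{\la Y^\dagger[K,Y]\ra}{\la Y^\dagger Y\ra}~.\label{eeb}
\ee
Its use against symmetry breaking is due to Fannes, Vanheuverzwijn and
Verbeure~\cite{FVV}, and the idea of adding two opposite rotations is
Pfister's~\cite{Pfister}. Let $U_t$ be the unitary change of variables with
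$U_t^\dagger\phi\,U_t=\phi_t$. The map $\phi\mapsto\phi_t$ is complex linear and
unitary, so $U_t$ commutes with $v\cdot v$. For $Y=U_t\Phi$ we then have
$Y^\dagger Y=\Phi^2$, $YY^\dagger=\Phi(\phi_{-t})^2$ and
$Y^\dagger[K,Y]=\Phi[K,\Phi]+\Phi^2(V(\phi_t)-V(\phi))$. Adding \eq{eeb} for
$t=\pm1$ gives
\be
\log\frac{\la\Phi^2\ra^2}{\la\Phi(\phi_1)^2\ra\la\Phi(\phi_{-1})^2\ra}
\le\beta\,\frac{\la\Phi^2\Delta\ra+2\gamma}{\la\Phi^2\ra}~.\label{two}
\ee

Take $\Phi=\Phi_1+\Phi_2$, where the two terms are of the form (\ref{block}) and
belong to segments of the same field line at a distance of at least $MR$. With
the origin in the first segment, $\theta=\pi$ there and $\theta=0$ on the
second. From \eq{flow} and \eq{apriori},
\be
\la\Phi(\phi_{\pm1})^2\ra\le\la(\Phi_1-\Phi_2)^2\ra+CR^{-1/2}~.
\ee
Suppose that $\la\Phi^2\ra\ge R^{-1/2}$. Then \eq{gamma} gives
$\gamma/\la\Phi^2\ra\le CR^{-1/2}$ and $\delta F\le C\log R$. By \eq{weighted},
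\eq{cost} and $R\ge M^2$, the right-hand side of \eq{two} is at most
\be
C\beta\big(\ell^{-1}+R^{-2}\log R+R^{-1/2}\big)\le C_1\beta/\ell~.
\ee
We now fix $M$ as the smallest integer with $M\ge9$ and $\log M\ge3C_1\beta$,
so that $\log M\le C/T$. Since $e^{1/6}<5/4$,
\be
\la(\Phi_1+\Phi_2)^2\ra\le\tfrac54\la(\Phi_1-\Phi_2)^2\ra+CR^{-1/2}~.
\ee
This holds trivially if $\la\Phi^2\ra<R^{-1/2}$. As
$\la(\Phi_1-\Phi_2)^2\ra\le4a(R)$, it follows that
\be
\la\Phi_1\Phi_2\ra\le\tfrac14a(R)+CR^{-1/2}~.\label{far}
\ee

The right-hand side contains $a(R)$ rather than a constant, so we can iterate.
An average over $M^2R$ sites is the mean of $M^2$ consecutive averages
$\Phi_i$ over $R$ sites. Since $M^2R\le L_z/2$, the pairs with $|i-j|>M$ obey
\eq{far}. The other pairs form a fraction at most $(2M+1)/M^2\le1/4$, and obey
$\la\Phi_i\Phi_j\ra\le a(R)$. In the range (\ref{range}) we thus have
\be
a(M^2R)\le\tfrac12a(R)+CR^{-1/2}~.
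\ee
We start from $a(1),a(M^2)\le C$ and sum a geometric series of ratio $2/M$.
This gives $a(M^{2k})\le C2^{-k}$ whenever $M^{2k}\le R_*$. For general $R$,
take the largest $k\ge0$ with $M^{2k}\le\min(R,R_*)$; if there is none, the
bound below is trivial. Cover the segment by at most $2R/M^{2k}$ segments of
length $M^{2k}$, with $\zeta_j=0$ on the surplus sites. The triangle inequality
gives
\be
a(R)\le4a(M^{2k})\le C\min(R,R_*)^{-\alpha}~,\qquad
1>\alpha=\frac{\log2}{2\log M}\ge cT~.
\ee
Adding the real and imaginary parts, we have proved the following.

\medskip\noindent
{\em Let $b>0$, $\lambda>0$, $m^2$, $N$, $\mu_0$ and $T_0$ be given. There are
$C,c>0$ such that, for all $|\mu|\le\mu_0$ and $0<T\le T_0$, all boxes, all
sources with $|J(x)|\le h\le1$, all $x$, all $R\le L_z$ and all $|\zeta_j|\le1$,}
\be
\Big\la\Big|\frac1R\sum_{j=1}^R\zeta_j\,\phi(x+j\hat z)\Big|^2\Big\ra
\le C\Big(\frac1R+\frac1{L^2}+\sqrt h\Big)^{cT}~.\label{main}
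\ee

\bigskip\noindent
This excludes condensation in each of its usual senses. First choose $R=L_z$,
and let the $\zeta_j$ cancel the phases of $\la\phi\ra$. As $L,L_z\to\infty$,
\be
\limsup\frac1\Omega\int dx\,|\la\phi(x)\ra|\le C\,h^{cT/4}~.
\ee
The order parameter thus vanishes with the source, whatever its profile. Next
put $J=0$, and let the $\zeta_j$ cancel the phases of the correlation function.
The Schwarz inequality gives, uniformly in $x$ and $y$,
\be
\limsup\frac1R\sum_{j=1}^R|\la\phi^*(y)\phi(x+j\hat z)\ra|\le C\,R^{-cT/2}~,
\ee
so there is no off-diagonal long-range order. A condensed vortex lattice would
violate this bound even after averaging over its position.

Finally, consider the numbers $N_k^\pm$ of particles and antiparticles in the
mode $k$, defined with any frequencies in a fixed compact subset of
$(0,\infty)$. By \eq{apriori} and the definition of $v$,
$\la N_k^++N_k^-\ra\le C(1+\la|\phi_k|^2\ra)$, where $\phi_k=\int u_k^*\phi$.
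Let $0<\epsilon\le1$, and take $\zeta_j=e^{-ip_0j}$ and
$R=\min(\lfloor1/\epsilon\rfloor,L_z)$ in \eq{main}. The average over the
segment multiplies each mode with $|p_z-p_0|\le\epsilon$ by a factor of modulus
at least $\cos\frac12$. There are at most $C(\epsilon+1/L_z)\Omega$ such modes.
Integrating \eq{main} over $x$ and using Parseval's identity, we find at $J=0$
\be
\limsup\frac1\Omega\sum_{k:\,|p_z-p_0|\le\epsilon}\la N_k^++N_k^-\ra
\le C\,\epsilon^{cT}~.\label{occ}
\ee
The sum includes all Landau levels and all guiding centres. A condensate which
is spread over the degenerate orbitals, or over a shrinking band of momenta, is
therefore excluded too.

These conclusions hold at any fixed charge density $\rho=\la Q\ra/\Omega$. The
pressure $p(\mu)=T\log Z/\Omega$ is even and convex, with $p'=\rho$. Comparison
with harmonic oscillators gives $p(0)\le C$. A Gaussian trial state, with all
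particle modes equally occupied and density $\rho'>0$, gives
$p(\mu)\ge\mu\rho'-C(\rho')$. For $\mu>0$ we thus have
$\rho\ge(p(\mu)-p(0))/\mu\ge\rho'-C(\rho')/\mu$. Every density is therefore
reached at a chemical potential which is bounded uniformly in the volume.

Nor can the bosons condense in pairs or larger groups at a point. Let
$G(\phi)$ be smooth, with bounded derivatives, and carry charge $n\ne0$. An
example with $n>0$ is $G=\phi^n/(1+|\phi|^2)^{n/2}$. If we replace $\phi$ by
$G(\phi)$ in \eq{block}, and $\theta$ by $\theta/n$, then \eq{gamma} and all
later steps are unchanged. Hence \eq{main} holds for $G(\phi)$, with constants
depending on $G$.

\bigskip\noindent
There is a simple, though heuristic, way to read the result. By \eq{affine}, a
uniform transverse phase gradient is a translation of the gas and costs no
energy. Slow variations of the phase then have a free energy density of the
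form~\cite{Moore,Manoj}
\be
\tfrac12\rho_s\big[(\del_z\theta)^2+\Lambda^2(\nabla_\perp^2\theta)^2\big]~,
\label{harm}
\ee
where the second term is the shear energy of the vortex lattice. In $d=3$ the
fluctuations of $\theta$ diverge logarithmically, and the correlations fall off
as $|z|^{-T/8\pi\rho_s\Lambda}$. If this describes the low temperature phase,
the form of the exponent in \eq{main} cannot be improved. For the ideal gas the
shear term is missing, which accounts for the range $d\le4$ of \refc{ELPS}.
With the shear term the fluctuations are finite in $d=4$, so we expect three to
be the highest dimension in which the result survives interactions.

In the cutoff theory, the temperature found in \refc{Ayala} cannot mark the
onset of a bulk condensate. A crossover, or a transition of another kind such
as the freezing of the vortices, remains possible. In \refc{ELPS} the
Meissner--Ochsenfeld effect was traced to the fact that a condensate can form
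only if the uniform induction vanishes. We have shown that this fact holds at
every coupling, but we have not derived the magnetization law of the
interacting gas. Our proof also does not cover $T=0$ or a modulated or
fluctuating induction, and its constants are not uniform in the cutoff or as
$B\to0$.

\bigskip\noindent
We end with a rough estimate for kaons in a neutron star, based on \eq{harm}
and not on the proof. Take the values $m_K^*\simeq210$~MeV and
$\rho_K\simeq0.1$~fm$^{-3}$ used in \refc{ELPS}, and a uniform induction of
$10^{12}$~T. With $\rho_s=\rho_K/m_K^*$, and $\Lambda^2=1/8eB$ from
Tkachenko's shear modulus~\cite{Tkachenko}, the exponent is about
$2\times10^{-4}$ at $T=1$~MeV. The correlations would then drop by only about
one per cent across the star. The absence of a true condensate is thus
compatible with a kaon gas which is nearly coherent on stellar scales.

\end{document}
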